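\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{District-Fair Participatory Budgeting with Less Overspending}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A city that pools the participatory budgets of its districts can fund projects of wide appeal, but it must make sure that no district loses by joining. An outcome is district-fair if each district gets the utility it could have bought with its own share. Hershkowitz, Kahng, Peters and Procaccia showed that nearly optimal district-fair welfare can be attained efficiently if fairness is relaxed by one project and the budget is exceeded by $64.7\%$, or by a $1/e\approx 36.8\%$ fraction with randomization. They asked whether $1/e$ can be beaten. We give a deterministic polynomial-time algorithm with the same fairness guarantee that overspends by at most $22.6\%$ and loses no welfare. We also show that guaranteeing an overspend of at most $16.9\%$ is NP-hard, even for approval votes. When the voters within each district are unanimous, we determine the threshold exactly: it is $389/(30e^5)\approx 8.74\%$.
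\end{abstract}

\section{Introduction}

In participatory budgeting, residents vote on which public projects their city will pay for. Large cities often split the money among districts and let each one decide separately. This protects small districts, but it undervalues projects whose supporters are spread across the city. A single election that maximizes welfare has the opposite flaw, since it may leave a district with nothing.

\citet{HKPP21} proposed to combine the advantages of the two systems. They call an outcome \emph{district-fair} if each district likes it at least as much as the best outcome it could afford alone, and they seek the district-fair outcome of highest welfare. This problem is NP-hard, so they relax it in two ways: each district may be one project short of its entitlement (\emph{DF1}), and the city may overspend. They obtain a $1-\eps$ fraction of the optimal district-fair welfare by spending $1.647+\eps$ times the budget deterministically, or $1+1/e+\eps$ times the budget with high probability. Their first open problem is whether the overspend can be brought below $1/e$. We study the broader question behind it:
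\begin{quote}
\emph{How much extra money does an efficient algorithm need in order to achieve both DF1 and optimal welfare?}
\end{quote}

\paragraph{Our Results.}
Our answers involve three constants:
\[
\gamma_+=\frac{5}{3e^2}\approx0.2256,\qquad
\gamma_-=\frac{8}{3e^3}+\frac{2}{e^4}\approx0.1694,\qquad
\gamma_0=\frac{389}{30e^5}\approx0.0874 .
\]

We begin with a lower bound. Unless $\mathrm{P}=\mathrm{NP}$, no efficient algorithm can limit the overspend to a $\gamma_--\eps$ fraction of the budget (Theorem~\ref{thm:hard}). This holds for approval votes and districts of equal size and equal budget.

Our main result is a deterministic algorithm that overspends by at most a $\gamma_++\eps$ fraction (Theorem~\ref{thm:main}), which settles the open problem. The algorithm also removes the factor $1-\eps$ from the earlier welfare guarantees. The earlier analysis uses the project forgiven by DF1 to round a fractional completion. We use the same project to neutralize a district's most valuable projects as well, and these are what cause the loss of $1/e$.

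A gap between $\gamma_-$ and $\gamma_+$ remains in general. For unanimous districts with arbitrary costs we close it: $\gamma_0+\eps$ is achievable and $\gamma_0-\eps$ is NP-hard (Theorem~\ref{thm:unan}).

\paragraph{Related Work.}
The algorithms of \citet{HKPP21} first maximize a submodular function, using results of \citet{MSSU18}, and then complete the solution to a DF1 outcome. We keep their plan of selecting and then completing, but replace both steps. We know of no earlier improvement to their bounds and of no earlier constant lower bound; see the survey of \citet{RSM23}. Other work limits the spending on groups of projects \citep{JSTZ21}, or gives proportionality guarantees up to one project for groups of voters \citep{NT26}. These results do not compare with the best district-fair outcome.

Rounding a linear program (LP) and then fixing each violated constraint is a standard approach to covering problems \citep{Sri01,CQ19}. Our LP implies the knapsack-cover inequalities of \citet{CFLP00}, and our completion step uses the local-ratio technique \citep{BE85,BBFR04}. The main new ingredient is a choice of local-ratio weights suited to DF1 (Lemma~\ref{lem:weights}). One case of its analysis uses an inequality of \citet{Dance14}.

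Comparison with Poisson variables gives tight bounds for multi-coverage and concave coverage problems \citep{BFGG20,DMMS20,BFF21}. We borrow this idea, and our analysis of unanimous districts is close to that of multi-coverage. Our reduction follows the pattern of \citet{Feige98} and \citet{BFF21}. The cost of achieving DF1 is not a convex function of utility, however. Our gadget exploits this by mixing utilities of many scales, and we start from the smooth label cover problem of \citet{Khot02} in order to analyze it.

\section{Model, Notation and Definitions}

We use the model of \citet{HKPP21}. An instance has a set $\mcP=\{x_1,\dots,x_m\}$ of projects, districts $d_1,\dots,d_k$, and shares $b_i\ge0$ that add up to the budget $b$. Project $x$ has cost $c(x)$ and gives utility $\sw_i(x)$ to $d_i$. As in their work, costs and utilities are nonnegative integers bounded by a polynomial in $m$ and $k$. We extend weights on projects additively to sets and linearly to vectors $y\in[0,1]^m$. An \emph{outcome} is a set $W\subseteq\mcP$, and its welfare is $\sw(W)=\sum_i\sw_i(W)$. Under \emph{approval votes}, $\sw_i(x)$ counts the voters of $d_i$ who approve $x$.

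Let $W_i$ maximize $\sw_i$ among outcomes of cost at most $b_i$, and let $f_i=\sw_i(W_i)$. Dynamic programming finds both in polynomial time.

\begin{definition}[District fairness and DF1]
An outcome $W$ is \emph{district-fair} if $\sw_i(W)\ge f_i$ for each $i$. It is \emph{DF1} if $\sw_i(W)+\max_{x\notin W}\sw_i(x)\ge f_i$ for each $i$, where an empty maximum is $0$.
\end{definition}

Equivalently, $W$ is DF1 if each district could reach $f_i$ by adding at most one project. Supersets of DF1 outcomes are therefore DF1. We write $W^*$ for a district-fair outcome of cost at most $b$ with the largest welfare, and $\OPT=\sw(W^*)$. It exists because $\bigcup_iW_i$ is a candidate.

We write $z^+=\max\{z,0\}$, and $\Poi(\mu)$ for a Poisson variable of mean $\mu$. Poisson variables in the same expression are independent.

\section{NP-Hardness with Extra Budget}

The outcome $W^*$ needs no extra money, so any obstacle to a small overspend is computational. We show that there is such an obstacle.

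\begin{theorem}\label{thm:hard}
For each $\eps>0$ there is an $\eta>0$ such that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm always returns a DF1 outcome $W$ with $c(W)\le(1+\gamma_--\eps)b$ and $\sw(W)\ge(1-\eta)\OPT$. This holds even for approval votes and districts of equal size and equal share.
\end{theorem}

The reduction hides a cheap set of shared projects that satisfies every district. The money this set saves is needed for dummy projects of high welfare. An algorithm that cannot find the hidden set gives each district an essentially random sample of shared projects, and it must pay for local projects to make up the shortfall. The following definition describes what a single district sees.

\begin{definition}[Gadget]
A \emph{gadget} consists of positive integers $n,M,q$ and a finite list of tuples in $\{0,\dots,M\}^q$, each with sum $nM$. Let $\xi$ be a uniformly random entry of a uniformly random tuple, and let $X_\lambda$ be a sum of $\Poi(q\lambda)$ independent copies of $\xi$. Put
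\[
\loss(x)=\tfrac1n\bigl(n-1-\lfloor x/M\rfloor\bigr)^+,\qquad H(\lambda)=\E\,\loss(X_\lambda).
\]
The \emph{value} of the gadget is $\sup_{0<a<1}\inf_{\lambda\ge0}\bigl(H(\lambda)+a(\lambda-1)\bigr)$.
\end{definition}

A \emph{label cover} instance consists of an $h$-uniform multi-hypergraph $(V,\mcE)$ without isolated vertices and maps $\pi_{E,v}:[L]\to[K]$ for $v\in E\in\mcE$. A labeling $\ell:V\to[L]$ \emph{strongly satisfies} $E$ if the $h$ values $\pi_{E,v}(\ell(v))$ are all equal, and \emph{weakly satisfies} $E$ if two of them are equal. The instance is \emph{$\delta$-smooth} if, for each vertex $v$ and labels $l\ne l'$, at most a $\delta$ fraction of the edges $E\ni v$ have $\pi_{E,v}(l)=\pi_{E,v}(l')$.

\begin{theorem}[\citealp{FGRW12}, Appendix D]\label{thm:lc}
For all $h\ge2$ and $\delta>0$ there are constants $L,K\ge2$ for which it is NP-hard to distinguish the following two kinds of $\delta$-smooth instances. In a ``yes''-instance, some labeling strongly satisfies all edges. In a ``no''-instance, no labeling weakly satisfies more than a $\delta$ fraction of the edges.
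\end{theorem}

\begin{lemma}\label{lem:reduction}
Suppose a gadget has value greater than $g>0$. Then there is an $\eta>0$ such that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm always returns a DF1 outcome with cost at most $(1+g)b$ and welfare at least $(1-\eta)\OPT$. This holds for approval votes, equal shares, and $M$ voters per district.
\end{lemma}

\begin{proof}
Choose $g'\in(g,1]$ and $a\in(0,1)$ with
\begin{equation}\label{eq:tangent}
H(\lambda)+a\lambda\ge g'+a\qquad\text{for all }\lambda\ge0 .
\end{equation}
We may take $a$ rational, since raising $a$ by some amount lowers the infimum in the definition by at most that amount. Put $\eta=(g'-g)/7$ and $\Lambda=2/a$. Take an instance from Theorem~\ref{thm:lc} with $h\ge q^2\Lambda/\eta$ and $\delta=\eta/(2h^3\Lambda^2)$, and number the vertices of each edge from $1$ to $h$.

\emph{Construction.} Pad each tuple of the gadget with zeros to length $h$, and let $\Omega$ list all $h$ cyclic shifts of all padded tuples. Create an \emph{ordinary} district $(E,\omega)$ for each $E\in\mcE$ and $\omega=(\omega_1,\dots,\omega_K)\in\Omega^K$, and one \emph{extra} district. Every district has share $np$, where the integer $p$ is chosen below. The ordinary districts together hold $B=b-np$. There are at least $h^2$ of them, so $B\ge(1-\eta)b$. There are three kinds of projects, and all utilities not listed are zero.
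\begin{itemize}
\item Each ordinary district has $n$ \emph{local} projects, each of cost $p$ and of utility $M$ to it.
\item For $v\in V$ and $l\in[L]$, the \emph{label} project $(v,l)$ costs $aB\deg(v)/(h|\mcE|)$. If $v$ is the $j$th vertex of $E$, its utility to $(E,\omega)$ is the $j$th entry of $\omega_{\pi_{E,v}(l)}$.
\item There are $D=b-aB$ \emph{dummy} projects, each of cost $1$ and of utility $M$ to the extra district.
\end{itemize}
The total welfare of the local and label projects does not depend on $p$. Choose a polynomially bounded $p$ such that this total is at most $\eta Mb$, and such that $D$ and all costs are integers. All utilities lie in $\{0,\dots,M\}$, so they arise from approval votes with $M$ voters per district. A label project costs at least $anph\ge p$. Hence each ordinary district is entitled to exactly $nM$.

\emph{``Yes''-instances.} Buy all dummy projects and the projects $(v,\ell(v))$ of a labeling that strongly satisfies all edges. This costs $D+aB=b$. Each ordinary district receives the sum of one member of $\Omega$, which is $nM$, and the extra district receives everything it values. Thus $\OPT\ge MD$.

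\emph{``No''-instances.} Let $W$ be DF1 with $\sw(W)\ge(1-\eta)MD$. We show that $c(W)>(1+g)b$, so that an algorithm as in the statement would distinguish the two cases.

By the choice of $p$, the outcome $W$ has at least $D-2\eta b$ dummy projects. Let $L_v=\{l:(v,l)\in W\}$ and $\lambda_E=\frac1h\sum_{v\in E}|L_v|$. Let $X_{E,\omega}$ be the utility that $(E,\omega)$ gets from the label projects in $W$. No project is worth more than $M$ to this district, so DF1 forces $W$ to contain at least $n\cdot\loss(X_{E,\omega})$ of its local projects. Averaging over uniformly random $E$ and $\omega$, we get
\begin{equation}\label{eq:cost}
c(W)\ge D-2\eta b+B\cdot\E_E\bigl[a\lambda_E+\E_\omega\loss(X_{E,\omega})\bigr].
\end{equation}

Call $E$ \emph{bad} if $\lambda_E\le\Lambda$ and two of the $h\lambda_E$ values $\pi_{E,v}(l)$, for $v\in E$ and $l\in L_v$, coincide. If the two values come from different vertices, then a labeling drawn uniformly from the nonempty lists $L_v$ weakly satisfies $E$ with probability at least $(h\Lambda)^{-2}$. So at most a $\delta(h\Lambda)^2$ fraction of edges are bad in this way. By smoothness, a vertex with $|L_v|\le h\Lambda$ has a coincidence among its own labels on at most $\delta(h\Lambda)^2\deg(v)$ edges. In total, the fraction of bad edges is at most $(1+h)\delta(h\Lambda)^2\le\eta$.

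Suppose $E$ is not bad. If $\lambda_E>\Lambda$, the bracket in \eqref{eq:cost} exceeds $2\ge g'+a$. Otherwise the terms of $X_{E,\omega}$ depend on distinct components of $\omega$. Then $X_{E,\omega}$ is distributed as a sum of $\mathrm{Bin}(h\lambda_E,q/h)$ independent copies of $\xi$. The total variation distance between $\mathrm{Bin}(r,z)$ and $\Poi(rz)$ is at most $rz^2$ \citep{LeCam60}, which here is at most $q^2\Lambda/h\le\eta$. By \eqref{eq:tangent}, the bracket is at least $g'+a-\eta$. Therefore
\[
c(W)\ge D-2\eta b+B(1-\eta)(g'+a-\eta)\ge b+g'B-5\eta b\ge(1+g'-6\eta)b>(1+g)b.\qedhere
\]
\end{proof}

It remains to find a gadget of high value. In ours, a valuable shared project is worth slightly less than a local one. A small project makes up the difference, but only if its scale is high enough.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We may assume $\eps<\gamma_-$. For large integers $G$ and $Q$, take $n=3$, $q=4$, $M=G^{Q+1}$, and the tuples
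\[
(M-G^s,\ M-G^s,\ M-G^s,\ 3G^s),\qquad s=1,\dots,Q .
\]
Call the first three entries \emph{large}, the last entry \emph{small}, and $s$ their \emph{scale}. Then $X_\lambda$ has $\Poi(3\lambda)$ large terms and, independently, $\Poi(\lambda)$ small terms. The scales are independent and uniform.

Let $\mathcal U$ be the event that some large term has a higher scale than all small terms. Suppose there are fewer than $G/3$ small terms. Then they add up to less than $M$, and those of scale below $s$ add up to less than $G^s$. Consequently $3\,\loss(X_\lambda)$ equals $2$ if there is no large term, is at least $1+\mathbf 1_{\mathcal U}$ if there is one, and is at least $\mathbf 1_{\mathcal U}$ if there are two.

If the highest large scale is $s$, then $\mathcal U$ has probability $e^{-\lambda(Q-s+1)/Q}$. So, given $j\ge1$ large terms, its probability tends to $I_j=\int_0^1j(1-x)^{j-1}e^{-\lambda x}\,dx$ as $Q\to\infty$, uniformly for $\lambda\le3$. We have $\lambda I_1=1-e^{-\lambda}$ and $\lambda^2I_2=2(\lambda-1+e^{-\lambda})$. For large enough $G$ and $Q$, it follows that $H\ge H_\infty-\eps/2$ on $[0,3]$, where
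\[
H_\infty(\lambda)=\frac{e^{-3\lambda}}3\Bigl(2+3\lambda(1+I_1)+\frac{9\lambda^2}2I_2\Bigr)
=\Bigl(4\lambda-\frac43\Bigr)e^{-3\lambda}+2e^{-4\lambda}.
\]
Note that $H_\infty(1)=\gamma_-$. Let $a=-H_\infty'(1)=4e^{-3}+8e^{-4}\approx0.346$.

We claim that $H_\infty$ lies above its tangent at $1$. We have $H_\infty''(\lambda)=e^{-3\lambda}\bigl(36(\lambda-1)+32e^{-\lambda}\bigr)$. The second factor is increasing, negative at $0$, and positive at $1$. Thus $H_\infty$ is concave up to some $\lambda_0<1$ and convex afterwards. Convexity proves the claim on $[\lambda_0,\infty)$. It also holds at $0$, because $H_\infty(0)=2/3>\gamma_-+a$, and concavity extends it to $[0,\lambda_0]$.

Hence $H(\lambda)+a(\lambda-1)\ge\gamma_--\eps/2$ for $\lambda\le3$. For $\lambda>3$ the same holds because $2a>\gamma_-$. Now apply Lemma~\ref{lem:reduction} with $g=\gamma_--\eps$.
\end{proof}

\section{Optimal DF1 Outcome with Less Extra Budget}\label{sec:alg}

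We turn to our main result.

\begin{theorem}\label{thm:main}
For each constant $\eps>0$, a deterministic polynomial-time algorithm computes a DF1 outcome $W$ with $\sw(W)\ge\OPT$ and $c(W)\le\bigl(1+\frac5{3e^2}+\eps\bigr)b$. In particular, it can guarantee $c(W)\le1.226\,b$.
\end{theorem}

As \citet{HKPP21} observe, a city that cannot overspend may scale down all shares before running such an algorithm. Their scaling factors are about $0.607$ (deterministic) and $0.731$ (randomized). Since $0.815\cdot1.226<1$, we obtain the following.

\begin{corollary}
Let $\mathcal I'$ be the instance with shares $0.815\,b_i$ and budget $0.815\,b$. A deterministic polynomial-time algorithm computes an outcome of cost at most $b$ that is DF1 for $\mathcal I'$ and has welfare at least the district-fair optimum of $\mathcal I'$.
\end{corollary}

The algorithm finds a fractional outcome $y$ that each district can write as a lottery over outcomes that are fair to it. The lottery may differ between districts. We round the coordinates of $y$ independently, and then let each district $d_i$ buy projects from $W_i$ until it is satisfied up to one project. Most of the work goes into showing that this costs at most $\gamma_+b_i$ in expectation. Afterwards we restore any lost welfare and remove the randomness.

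We first isolate the problem faced by one district.

\begin{definition}[Local instance]
A \emph{local instance} $(J,u,f,A,y)$ has a finite set $J$, utilities $u:J\to\mathbb Z_{\ge0}$, and an integer $f$. A set $S\subseteq J$ is \emph{fair} if $u(S)\ge f$, and \emph{nearly fair} if adding at most one element makes it fair. We require that $A\subseteq J$ is fair and that $y$ is a convex combination of indicator vectors of fair sets.
\end{definition}

\begin{definition}[Repair]
A \emph{repair} of $R\subseteq J$ is an inclusion-minimal set $T\subseteq A\setminus R$ such that $R\cup T$ is nearly fair.
\end{definition}

In expectations and probabilities below, $R$ contains each $j$ independently with probability $y_j$. We need two probabilistic tools. The first consists of convex-order comparisons of the kind used by \citet{BFGG20}.

\begin{lemma}\label{lem:poisson}
Let $u:J\to\mathbb R_{\ge0}$ and $y\in[0,1]^J$, and let $\psi:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ be convex and nonincreasing.
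\begin{enumerate}
\item[(a)] Let $\kappa>0$ satisfy $e^{-y_ju_j/\kappa}\ge1-y_j$ for every $j$, as is automatic when $u_j\le\kappa$. If $0\le\mu\le\E\,u(R)$, then $\E\,\psi(u(R))\le\E\,\psi(\kappa\,\Poi(\mu/\kappa))$.
\item[(b)] Let $n\in\mathbb Z_{\ge0}$ and $s\in[0,1]$. Suppose that all $u_j\le1$, and that $y$ is a convex combination of indicator vectors of sets $S$ with $u(S)\ge n+s$. Then
\begin{equation}\label{eq:major}
\textstyle\sum_jy_j\,g(u_j)\ge n\,g(1)+g(s)
\end{equation}
for all concave nondecreasing $g$ with $g(0)=0$, and $\E\,\psi(u(R))\le\E\,\psi(\Poi(n)+s\,\Poi(1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The variable $P_j=\kappa\,\Poi(y_ju_j/\kappa)$ has mean $y_ju_j$ and vanishes with probability at least $1-y_j$. Enlarging the probability space if needed, fix an event of probability exactly $1-y_j$ on which it vanishes. The conditional expectation of $P_j$, given whether this event occurs, is distributed as $u_j\mathbf 1_{j\in R}$. Doing this independently for all $j$, Jensen's inequality gives $\E\,\psi(u(R))\le\E\,\psi(\sum_jP_j)$. The sum is distributed as $\kappa\,\Poi(\E\,u(R)/\kappa)$, and lowering its mean can only increase the bound.

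(b) For a set $S$ as in the statement, lower its utilities until they add up to $n+s$. The concave function $\sum_jg(z_j)$ on the polytope $\{z\in[0,1]^S:\sum_jz_j=n+s\}$ is smallest at a vertex, where it equals $n\,g(1)+g(s)$. Averaging over $S$ proves \eqref{eq:major}.

For $r\in[0,1]$, let $Y_r=\sum_ju_j\Poi((1-r)y_j)+\Poi(rn)+s\,\Poi(r)$. The argument in (a), with $P_j=u_j\Poi(y_j)$, gives $\E\,\psi(u(R))\le\E\,\psi(Y_0)$. The function $g_r(z)=\E[\psi(Y_r)-\psi(Y_r+z)]$ is concave, nondecreasing, and zero at $0$. Differentiating the Poisson probabilities and using \eqref{eq:major}, we find
\[
\frac{d}{dr}\E\,\psi(Y_r)=\sum_jy_j\,g_r(u_j)-n\,g_r(1)-g_r(s)\ge0 .
\]
So $\E\,\psi(Y_0)\le\E\,\psi(Y_1)$, as required.
\end{proof}

\begin{theorem}[\citealp{Dance14}, Theorem 1]\label{thm:dance}
If $X$ is a finite sum of independent $[0,1]$-valued variables and $\E X=\mu$, then $\Pr[X\le1]\le\max\{1+\mu,e\}\,e^{-\mu}$.
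\end{theorem}

The next lemma is the heart of the proof. It finds one set of prices on $A$ under which even the most expensive repair is cheap on average. For later derandomization, we call a rational-valued function of $R$ \emph{simple} if it can be computed in polynomial time from $u(R)$ and the membership in $R$ of at most two fixed elements.

\begin{lemma}[Weights]\label{lem:weights}
Given a local instance with $A\ne\emptyset$, one can compute in polynomial time weights $w:A\to\mathbb Q_{\ge0}$ with $w(A)=1$ and a simple function $\varphi\ge0$ such that $\E\,\varphi(R)\le\gamma_+$, and $w(T)\le\varphi(R)$ for every $R\subseteq J$ and every repair $T$ of $R$.
\end{lemma}

\begin{proof}
If $\emptyset$ is nearly fair, all repairs are empty, and any $w$ works with $\varphi=0$. If an element of $A$ has utility $0$, it lies in no repair, so we put all weight on it and take $\varphi=0$. Otherwise $|A|\ge2$ and $u$ is positive on $A$.

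Call the two most valuable elements of $J$ $1$ and $2$, with $u_1\ge u_2$. Subtract $u_1-u_2$ from both $u_1$ and $f$. Fair sets stay fair. The quantity $u(S)+\max_{j\notin S}u_j$ falls by the subtracted amount whether or not $1\in S$, so the nearly fair sets and the repairs do not change. Now rescale so that $u_1=u_2=1$. Write $t>1$ for the resulting threshold and put $\theta=t-1$. We use these modified data from here on.

Two facts will be used repeatedly. First,
\begin{equation}\label{eq:miss}
\text{if $S$ is not nearly fair and $\{1,2\}\not\subseteq S$, then $u(S)<\theta$.}
\end{equation}
Second, if $T$ is a repair of $R$ and $l\in T$, then by minimality
\begin{equation}\label{eq:min}
(R\cup T)\setminus\{l\}\text{ is not nearly fair, and hence }u(R\cup T)<t .
\end{equation}
In particular, the \emph{proportional choice} $w=u/u(A)$ and $\varphi(R)=(1-u(R)/t)^+$ always satisfies $w(T)\le\varphi(R)$. We also record that
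\begin{equation}\label{eq:num}
\E\bigl(1-\tfrac23\Poi(2)\bigr)^+=\gamma_+,\qquad
\E\bigl(1-\tfrac13\Poi(3)\bigr)^+=\tfrac9{2e^3}\approx0.2240<\gamma_+ .
\end{equation}

\medskip\noindent\emph{Case 1: $t\ge3$.}
Make the proportional choice. Lemma~\ref{lem:poisson}(a) with $\kappa=t/3$ and $\mu=t$ gives $\E\,\varphi\le9/(2e^3)$.

\medskip\noindent\emph{Case 2: $|A|=2$.}
Here $t\le2$, so $\{1,2\}$ is fair. By \eqref{eq:miss}, a nonempty repair requires $u(R)<\theta$. By \eqref{eq:min}, no repair is all of $A$. So we may take $w=(\frac12,\frac12)$ and $\varphi(R)=\frac12\mathbf 1_{u(R)<\theta}$. Let $X=\sum_{j\in R}\min\{1,u_j/\theta\}$. Inequality \eqref{eq:major} with $n=1$ and $s=\theta$ gives $\E X\ge2$. Since $u(R)<\theta$ implies $X<1$, Theorem~\ref{thm:dance} gives $\E\,\varphi\le3/(2e^2)<\gamma_+$.

\medskip
From now on $t<3$ and $|A|\ge3$. We prepare a second choice of weights. Let $\tau=\theta/2<1$ and $v_j=\min\{1,u_j/\tau\}$. Call $j$ \emph{heavy} if $u_j>\tau$, and \emph{light} otherwise. If $v(A)\ge3$, let $\tilde w=v$ on $A$.

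If $v(A)<3$, then $A$ has exactly two heavy elements. Indeed, none would give $v(A)\ge t/\tau>3$, one would give $v(A)\ge1+\theta/\tau=3$, and three or more would give $v(A)\ge3$. In this situation let $\rho>0$ be the total utility of the light elements of $A$. Set $\tilde w_j=1$ for heavy $j\in A$ and $\tilde w_j=u_j/\rho$ for light $j\in A$.

In both situations $\tilde w(A)\ge3$, so the \emph{capped weights} $w=\tilde w/\tilde w(A)$ satisfy $w\le\tilde w/3$. Moreover,
\begin{equation}\label{eq:cap}
\text{every nonempty $T\subseteq A$ has an element $l$ with }\tilde w(T)\le1+v(T\setminus\{l\}).
\end{equation}
If $\tilde w=v$ on $T$, any $l$ will do. Otherwise we are in the second situation and $T$ has a light element. We take it as $l$, and use that the light elements have total weight $1$.

\medskip\noindent\emph{Case 3: $\{1,2\}$ is nearly fair.}
By \eqref{eq:miss}, every set that is not nearly fair has utility below $2\tau$. For a nonempty repair $T$, \eqref{eq:min} and \eqref{eq:cap} then give $\tilde w(T)\le1+u(T\setminus\{l\})/\tau<3-u(R)/\tau$. So we use the capped weights and
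\[
\varphi(R)=\Bigl(1-\frac{2u(R)}{3\theta}\Bigr)^+ .
\]
If $\theta\le1$, apply Lemma~\ref{lem:poisson}(b) with $n=1$ and $s=\theta$. The variable $\Poi(1)+\theta\,\Poi(1)$ stochastically dominates $\theta\,\Poi(2)$, so $\E\,\varphi\le\gamma_+$ by \eqref{eq:num}. If $1<\theta<2$, apply it with $n=2$ and $s=\theta-1$. It then suffices to show
\[
\E\Bigl(\frac{3\theta}2-\Poi(2)-(\theta-1)\Poi(1)\Bigr)^+-\frac{3\theta}2\gamma_+\le0 .
\]
The left side is convex in $\theta$. By \eqref{eq:num}, it is zero at $\theta=1$ and negative at $\theta=2$.

\medskip
In the remaining cases $\{1,2\}$ is not nearly fair. Then $s=t-2$ lies in $(0,1)$, and every $j\notin\{1,2\}$ has $u_j<s<\tau$. Write $N(S)=|S\cap\{1,2\}|$ and $Y(S)=u(S\setminus\{1,2\})$, so that $u=N+Y$ and $v=N+Y/\tau$. Let $\beta=y_1+y_2$, and note that $\E\,Y(R)\ge t-\beta>0$.

\medskip\noindent\emph{Case 4: $\beta\le1$.}
We claim that every nonempty repair satisfies $\tilde w(T)\le3-v(R)$.

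Suppose first that $N(R\cup T)\le1$. Take $l$ from \eqref{eq:cap} and let $S=(R\cup T)\setminus\{l\}$. By \eqref{eq:miss} and \eqref{eq:min}, either $N(S)=0$ and $Y(S)<2\tau$, or $N(S)=1$ and $Y(S)<s<\tau$. Thus $v(S)<2$, and $\tilde w(T)\le1+v(S)-v(R)<3-v(R)$.

Suppose next that $N(R\cup T)=2$. Then $Y(R\cup T)<s$ by \eqref{eq:min}. Each light $j\in A$ has $\tilde w_j\le u_j/s$, because $\tau>s$ and, when $\rho$ is defined, $\rho=u(A)-2\ge s$. Hence
\[
\tilde w(T)\le2-N(R)+\frac{s-Y(R)}s\le3-v(R).
\]

This proves the claim, so we use the capped weights and $\varphi(R)=(1-v(R)/3)^+$. Since $t=2\tau+1$,
\[
\E\,v(R)\ge\beta+\frac{t-\beta}\tau=\beta+2+\frac{1-\beta}\tau\ge3 .
\]
Lemma~\ref{lem:poisson}(a), applied to $v$ with $\kappa=1$ and $\mu=3$, gives $\E\,\varphi\le9/(2e^3)$.

\medskip\noindent\emph{Case 5: $\beta>1$.}
Make the proportional choice. Suppose first that $s\le1/2$. Choose $\zeta\in(0,1]$ so that $Z=t-N(R)-\zeta Y(R)$ has mean zero. The variance of $N(R)$ is at most $1/2$. The independent terms of $\zeta Y(R)$ lie in $[0,s]$, so its variance is at most $s(t-\beta)\le s(1+s)$. Therefore
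\[
\E\,\varphi\le\frac{\E Z^+}t=\frac{\E|Z|}{2t}\le\frac{\sqrt{s^2+s+1/2}}{2(2+s)}\le\frac1{2\sqrt5}\approx0.2236<\gamma_+ .
\]
Here we used $5(s^2+s+\frac12)-(2+s)^2=4s^2+s-\frac32\le0$.

Finally, suppose that $s>1/2$. For fixed $Y(R)$, the function $\varphi$ is convex in $N(R)\in\{0,1,2\}$. So for fixed $\beta$, its expectation is nondecreasing in $\Pr[N(R)=2]=y_1y_2$. For an upper bound we may thus replace $y_1$ and $y_2$ by $p=\beta/2>1/2$, which preserves $\E\,u(R)$. Let $\kappa=t/3$, so that $\kappa>5/6$ and $\kappa>s$. The condition of Lemma~\ref{lem:poisson}(a) holds for the light elements because $u_j<\kappa$. It holds for $1$ and $2$ because $-\ln(1-p)\ge p+p^2/2\ge5p/4\ge p/\kappa$. Taking $\mu=t$ gives $\E\,\varphi\le9/(2e^3)$.

In every case $\varphi$ is determined by the original utility of $R$ and by $R\cap\{1,2\}$, so it is simple.
\end{proof}

The local-ratio technique now lets us pass from these special weights to arbitrary costs.

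\begin{lemma}[Completion]\label{lem:completion}
Given a local instance and costs $c:A\to\mathbb Q_{\ge0}$, one can compute in polynomial time a function $\Phi$ with $\E\,\Phi(R)\le\gamma_+c(A)$ and, for any given $R\subseteq J$, a repair $T$ with $c(T)\le\Phi(R)$. Here $\Phi$ is a nonnegative combination of at most $|A|$ terms, each a simple function of $R\cap J'$ for some $J'\subseteq J$.
\end{lemma}

\begin{proof}
We use induction on $|A|$. If $A=\emptyset$, every set is fair, and we take $\Phi=0$ and $T=\emptyset$. Otherwise take $w$ and $\varphi$ from Lemma~\ref{lem:weights}. Let $\alpha$ be the largest number with $c'=c-\alpha w\ge0$, and choose $a\in A$ with $c'(a)=0$.

Delete $a$ from $J$, $A$ and $y$, and lower $f$ by $u_a$. Deleting $a$ turns fair sets into fair sets, so the result is a local instance. A set $S$ is nearly fair in it exactly when $S\cup\{a\}$ is nearly fair in the original. Induction with costs $c'$ gives a function $\Phi'$ and a repair $T'$ of $R\setminus\{a\}$.

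Let $T=T'$ if $R\cup T'$ is nearly fair in the original instance. Otherwise $a\notin R$, and we let $T=T'\cup\{a\}$. In either case $R\cup T$ is nearly fair. No element of $T'$ can be dropped, by the minimality of $T'$, and $a$ is included only when it is needed. So $T$ is a repair of $R$, and
\[
c(T)=\alpha w(T)+c'(T')\le\alpha\varphi(R)+\Phi'(R\setminus\{a\})=:\Phi(R).
\]
We have $\E\,\Phi\le\gamma_+(\alpha+c'(A))=\gamma_+c(A)$. The successive multipliers $\alpha$ solve a triangular linear system whose entries are the weights and the original costs, so they have polynomial bit length.
\end{proof}

Rounding preserves welfare only in expectation. The next lemma restores it exactly, at little cost, provided that the fractional projects are cheap.

\begin{lemma}[Welfare]\label{lem:welfare}
Let $y\in[0,1]^m$ satisfy $c(y)\le b$, and suppose that $0<c(x_j)\le\eta b$ whenever $0<y_j<1$. Number these fractional projects $x_1,\dots,x_r$ by nonincreasing $\sw(x_j)/c(x_j)$, and let
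\[
\Delta(R)=\max_{0\le j\le r}\ \sum_{l\le j}c(x_l)\bigl(y_l-\mathbf 1_{x_l\in R}\bigr).
\]
Then $\E\,\Delta(R)\le2\sqrt\eta\,b$. For any $R$ that agrees with the integral coordinates of $y$, one can compute in polynomial time a set $U$ with $c(U)\le\Delta(R)+\eta b$ and $\sw(R\cup U)\ge\sw(y)$.
\end{lemma}

\begin{proof}
The partial sums form a martingale with final variance at most $\sum_{l\le r}c(x_l)^2y_l\le\eta b^2$. Doob's $L^2$ maximal inequality gives the first claim.

Add the fractional projects outside $R$ to $U$ in order, stopping as soon as $c(U)\ge\Delta(R)$ or none is left. Then $c(U)\le\Delta(R)+\eta b$. We claim that each $C_j=\sum_{l\le j}c(x_l)(\mathbf 1_{x_l\in R\cup U}-y_l)$ is nonnegative. This is clear if $R\cup U$ contains $x_1,\dots,x_j$. If it does not, then $U\subseteq\{x_1,\dots,x_j\}$ and $c(U)\ge\Delta(R)$, which again gives $C_j\ge0$. With $\sigma_j=\sw(x_j)/c(x_j)$ and $\sigma_{r+1}=0$, summation by parts yields $\sw(R\cup U)-\sw(y)=\sum_{j\le r}(\sigma_j-\sigma_{j+1})C_j\ge0$.
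\end{proof}

We can now assemble the algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a rational $\eta\in(0,1)$ with $3\sqrt\eta\le\eps$. Let $\mathcal Q_i$ be the convex hull of the indicator vectors of outcomes $S$ with $\sw_i(S)\ge f_i$. This polytope has the following standard description of polynomial size. Take nodes $(j,z)$ for $0\le j\le m$ and $0\le z\le\sw_i(\mcP)$. From $(j-1,z)$, draw a ``skip'' arc to $(j,z)$ and a ``buy'' arc to $(j,z+\sw_i(x_j))$ if that node exists. By path decomposition, $y\in\mathcal Q_i$ exactly when some unit flow from $(0,0)$ to $\{(m,z):z\ge f_i\}$ puts total flow $y_j$ on the buy arcs of each layer $j$.

Call a project \emph{expensive} if it costs more than $\eta b$. For every set $F$ of at most $1/\eta$ expensive projects, solve the LP
\begin{align*}
\max\quad&\sw(y)\\
\text{s.t.}\quad&c(y)\le b,\qquad y\in\mathcal Q_1\cap\dots\cap\mathcal Q_k,\\
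&y_j=1\quad\text{if $x_j\in F$ or $c(x_j)=0$},\\
&y_j=0\quad\text{if $x_j\notin F$ is expensive}.
\end{align*}
Let $y$ be the best solution found. The outcome $W^*$, together with all projects of cost zero, is feasible for one choice of $F$. So $\sw(y)\ge\OPT$, and $y$ meets the assumptions of Lemma~\ref{lem:welfare}.

Each $(\mcP,\sw_i,f_i,W_i,y)$ is a local instance. Let $\Phi_i$ be the function given by Lemma~\ref{lem:completion}, and put
\[
\Psi(R)=c(R)+\Delta(R)+\sum_i\Phi_i(R).
\]
Since $\sum_ic(W_i)\le b$, we have $\E\,\Psi(R)\le(1+2\sqrt\eta+\gamma_+)b$.

We can compute the expectation of $\Psi$ under a product distribution in polynomial time. For a simple function, dynamic programming gives the joint distribution of the relevant utility sum, which is a polynomially bounded integer, and the two membership indicators. The function $\Delta$ has polynomially many possible values. For each such value $z$, dynamic programming over the prefix length and the cost selected so far gives $\Pr[\Delta\le z]$. We may therefore fix the fractional coordinates one at a time, never increasing the conditional expectation of $\Psi$. This produces a set $R$ with $\Psi(R)\le(1+2\sqrt\eta+\gamma_+)b$.

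Let $U$ be the set from Lemma~\ref{lem:welfare}, and let $T_i$ be the repair of $R$ for $d_i$ from Lemma~\ref{lem:completion}. Return $W=R\cup U\cup\bigcup_iT_i$. This outcome is DF1 because it contains each $R\cup T_i$. Its welfare is at least $\sw(y)\ge\OPT$, and its cost is at most $\Psi(R)+\eta b\le(1+\gamma_++\eps)b$.
\end{proof}

\section{Discussion}

Assuming $\mathrm{P}\ne\mathrm{NP}$, the overspend that an efficient algorithm needs for DF1 and optimal welfare lies between $16.9\%$ and $22.6\%$. Appendix~\ref{app:unan} shows that it drops to about $8.74\%$ for unanimous districts. Disagreement within districts therefore makes the problem strictly harder.

We have not determined the general threshold, and we do not expect either bound to be exact. Any better constant in Lemma~\ref{lem:weights} carries over to Theorem~\ref{thm:main}, and any gadget of higher value strengthens Theorem~\ref{thm:hard}. Both tasks concern a single district. Our reduction also relies on projects of very different costs, so it leaves open how much overspending is needed when all costs are equal.

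\appendix

\section{Exact Threshold for Unanimous Districts}\label{app:unan}

Following \citet{HKPP21}, a district with $|d_i|$ voters is \emph{unanimous} if $\sw_i(x)\in\{0,|d_i|\}$ for every project $x$. We do not require unit costs.

\begin{theorem}\label{thm:unan}
Fix $\eps>0$, and consider instances in which all districts are unanimous. A deterministic polynomial-time algorithm computes a DF1 outcome with welfare at least $\OPT$ and cost at most $(1+\gamma_0+\eps)b$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm does so with cost at most $(1+\gamma_0-\eps)b$, even if each district has one voter and all shares are equal.
\end{theorem}

\begin{proof}
Let $\chi_t=\frac1t\E(t-1-\Poi(t))^+$ for integers $t\ge1$. We first show that $\max_t\chi_t=\chi_5=\gamma_0$. Direct calculation gives
\[
(\chi_1,\dots,\chi_6)=\Bigl(0,\ \frac1{2e^2},\ \frac5{3e^3},\ \frac{19}{4e^4},\ \frac{389}{30e^5},\ \frac{209}{6e^6}\Bigr).
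\]
The fifth entry exceeds $0.0873$, and the others are below $0.0871$. In general $\chi_t=p_t(t)-q_t/t$, where $p_t(x)=e^{-x}x^t/t!$ and $q_t=\Pr[\Poi(t)\le t-1]$. Stirling's bound gives $p_t(t)\le0.4/\sqrt t$. Since $p_t(x)$ is largest at $x=t$, we have $q_{t+1}-q_t=p_t(t)-\int_t^{t+1}p_t(x)\,dx\ge0$. For $t\ge7$ we thus get $q_t\ge q_7>0.449$, and so $\chi_t\le0.4/\sqrt t-0.449/t$. This bound decreases on $[7,\infty)$ and is below $0.0871$ at $t=7$.

For the algorithm, consider local instances with utilities in $\{0,\sigma\}$ and $f=t\sigma$ for an integer $t$. Unanimous districts give such instances, and the deletion step of Lemma~\ref{lem:completion} preserves this form. It therefore suffices to prove Lemma~\ref{lem:weights} for them with $\gamma_0$ in place of $\gamma_+$; the rest of Section~\ref{sec:alg} is unchanged. As in that lemma, we may assume that $t\ge2$ and that $u=\sigma$ on $A$, so $|A|\ge t$. Every repair of $R$ has exactly $(t-1-u(R)/\sigma)^+$ elements. Take $w$ uniform on $A$ and $\varphi(R)=\frac1t(t-1-u(R)/\sigma)^+$. Lemma~\ref{lem:poisson}(a) with $\kappa=\sigma$ and $\mu=t\sigma$ gives $\E\,\varphi\le\chi_t\le\gamma_0$.

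For the lower bound, use the gadget with $n=q=5$, $M=1$ and the single tuple $(1,1,1,1,1)$. Then $H(\lambda)=\frac15\E(4-\Poi(5\lambda))^+$. Its derivative $-\Pr[\Poi(5\lambda)\le3]$ is increasing, so $H$ is convex. Taking $a=-H'(1)\in(0,1)$ shows that the gadget has value $H(1)=\gamma_0$. Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\end{document}
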